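\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\ov{\overline}
\newcommand\pl{\parallel}
\begin{document}

\begin{center}
{\Large\bf TAU MOMENTUM AND SPIN\\[2mm] FROM VISIBLE DECAY PRODUCTS}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\noindent
It is shown that the momentum distribution and the complete spin density
matrix of $\tau$ leptons can be measured without reconstructing a neutrino.
For decays into two or more mesons, event weights are constructed whose
averages are the moments of the $\tau$ four-momentum and of all three
polarisation components. They require no beam constraint, no vertex and no
model of the production process. For $\tau$ pairs one such decay is
sufficient if the total transverse momentum is known. The second $\tau$ may
then decay leptonically, and collinear initial state radiation is arbitrary.
If both $\tau$'s decay into a single visible particle ($e$, $\mu$, $\pi$ or
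$K$) and the total four-momentum is fixed, the visible momenta determine
everything except one real number. This number is fixed by the mean signed
distance between the two tracks, even for an unknown production point and
four missing neutrinos.

\section{Introduction}

The decay of the $\tau$ lepton is an excellent spin analyser
\cite{tsai,KW,K95}, but at least one neutrino is always lost. Two remedies
were described in \cite{K93}. The first is to average over the unknown
$\tau$ direction. At a known beam energy the remaining angular distributions
give the hadronic structure functions and the longitudinal polarisation
\cite{HMZ,KM}. The second is to recover the direction from the distance
between two tracks \cite{kimp}. This works for every event if each $\tau$ of
a pair with known momentum decays into a single charged hadron. For $\pi\rho$
final states it settles only about half of the events \cite{KM96}.

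Later methods add the production point \cite{Jeans15}, weight a set of
kinematic solutions \cite{Jeans26,Ping}, or learn the neutrino momenta from
simulation \cite{polaris}. Particular spin observables have been related to
visible momenta in $Z$, Higgs and $B$ decays \cite{LEP,Bower,Alonso}. The
strongest general statement we know of is due to Ai et al.\ \cite{Ai}. For
$e^+e^-\to\tau^+\tau^-\to\pi^+\pi^-\nu\bar\nu$ at fixed energy they prove
that the pion momenta determine the differential density matrix up to one
antisymmetric transverse correlation. They mention the $\rho$ and $a_1$ modes
as a numerical extension.

In this paper the question is answered for the multi-meson, single meson and
leptonic modes in all combinations. By the {\em production state} we mean the
joint distribution of the $\tau$ momenta together with the spin density
matrix at each value of these momenta. It is arbitrary, except that the
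energies are bounded. The results fall into three groups.

\medskip\noindent
{\bf A} For {\em multi-meson decays} the meson momenta determine the
production state of one or of several $\tau$'s. Every moment of momentum and
spin is the average of a bounded event weight. No kinematic constraint is
used, and any window of hadronic mass suffices. The hadronic input consists
of two ratios of integrated structure functions. These ratios are fixed
numbers for $\pi\pi^0$ and for the spin one part of $3\pi$.

\medskip\noindent
{\bf B} For pairs with {\em one multi-meson decay and one decay into $e$,
$\mu$, $\pi$ or $K$} the visible momenta again determine the production
state. Only the total momentum transverse to the beam has to be known.

\medskip\noindent
{\bf C} For pairs with {\em two decays into $e$, $\mu$, $\pi$ or $K$} and a
fixed total four-momentum above threshold, the visible momenta determine the
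production state up to exactly one constant. The mean of one impact parameter
observable determines that constant.

\medskip
The $\pi\pi$ case of the first statement in {\bf C} is the result of
\cite{Ai}. It is obtained here by a different argument, which also covers the
continuous ambiguity of leptonic decays.

All statements refer to distributions and not to single events. We assume
$V-A$ couplings, massless neutrinos and the narrow width approximation, and we
neglect radiation in the decay. Apart from a selection in hadronic mass, the
efficiency must be known and bounded away from zero, so that it can be divided
out. Acceptance holes, momentum resolution and backgrounds are not treated.

The decay distributions are collected in section 2. Statement {\bf A} is
derived in section 3. Statement {\bf B} and the first part of {\bf C} are
derived in section 4. The impact parameter is added in section 5.

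\section{Decay distributions and light-cone axes}

Let $m$, $p=mu$ and $s$ be the mass, momentum and polarisation four-vector of
the $\tau$, with $u\cdot s=0$. Formulae are written for $\tau^-$. For $\tau^+$
the sign of $s$ is reversed. For a function $W$ of the visible momenta,
$\ov W(p,s)$ denotes its average over the decays of a $\tau$ with given $p$
and $s$. It is of first degree in $s$. The rate into a given mode and hadronic
mass does not depend on $s$. The average over events, denoted by $\rm E$, is
therefore
\begin{equation}\label{fact}
{\rm E}[WW']=\langle\,\ov W(p,s)\,\ov{W'}(p',s')\,\rangle .
\end{equation}
Primes refer to the second $\tau$. The brackets denote the expectation value
in the production state, with the rest frame components of $s$ and $s'$
replaced by Pauli matrices.

Choose a future pointing null vector $\xi$ and a vector $\epsilon$ with
$\epsilon\cdot\xi=0$ and $\epsilon^2=-1$. In the rest frame of any
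four-velocity $w$ they define two orthogonal unit vectors, the usual
light-front spin axes \cite{KS}:
\begin{equation}\label{axes}
n_\pl(w)=w-\frac{\xi}{\xi\cdot w},\qquad
n_\perp(w)=\epsilon-\frac{\epsilon\cdot w}{\xi\cdot w}\,\xi .
\end{equation}
The corresponding components of the $\tau$ polarisation are
\begin{equation}\label{spin}
s_\pl=\frac{\xi\cdot s}{\xi\cdot u},\qquad
s_\perp=-\epsilon\cdot s+\frac{(\epsilon\cdot u)(\xi\cdot s)}{\xi\cdot u}.
\end{equation}

\medskip\noindent
{\em Multi-meson decays}\\
Let $Q$ be the total momentum of two or more mesons, all of them measured, and
put $v=Q/\sqrt{Q^2}$ and $r=\sqrt{Q^2}/m=e^{-\eta}<1$. The hadronic system
moves with rapidity $\eta$ in a direction $\vec e$ in the $\tau$ rest frame.
The two rest frames are related by a pure boost. We write
$\vec s=s_e\vec e+\vec s_t$ with $\vec s_t\perp\vec e$.

The symmetric part of the lepton tensor is proportional to
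$\ell^\mu N^\nu+\ell^\nu N^\mu-g^{\mu\nu}\,\ell\cdot N$, where $\ell=u-s$ and
$N=p-Q$. In the hadronic rest frame $N\propto(1,-\vec e\,)$ and
\[
\ell=\big(\cosh\eta+s_e\sinh\eta,\;
-(\sinh\eta+s_e\cosh\eta)\,\vec e-\vec s_t\big).
\]
With a convenient normalisation this gives $L^{00}=1+s_e$ and
\begin{equation}\label{L}
L^{ij}=[1-r^2+(1+r^2)s_e]\,e^ie^j+r\,(s_t^ie^j+e^is_t^j)
+r^2(1-s_e)\,\delta^{ij}.
\end{equation}

Let $\vec a$ be a unit vector in the hadronic rest frame which is built from
the meson momenta and rotates with them. Integrate the hadronic tensor
$J^\mu J^{\nu*}$ over the phase space at fixed $Q^2$ and $\vec a$. The result
is symmetric under rotations around $\vec a$. Its time-space part and its
antisymmetric spatial part are therefore odd in $\vec a$. They drop out
because only weights even in $\vec a$ will be used. The even part consists of
the time-time component $W_0$ and the spatial tensor
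$W_1\delta^{ij}/3+W_2(a^ia^j-\delta^{ij}/3)$, where
\[
W_0=\int|J^0|^2,\qquad W_1=\int|\vec J|^2,\qquad
W_2=\tfrac12\int\big(3|\vec J\cdot\vec a|^2-|\vec J|^2\big).
\]
These are integrated structure functions in the sense of \cite{KM}. The
normalised even distribution at fixed $Q^2$ reads
\begin{equation}\label{dN}
dN=\frac{d\Omega_e}{4\pi}\frac{d\Omega_a}{4\pi}
\Big[1+\alpha s_e+\kappa\big(a^iL^{ij}a^j-\tfrac13L^{ii}\big)\Big],
\end{equation}
\[
\alpha=\frac{3W_0+(1-2r^2)W_1}{3W_0+(1+2r^2)W_1},\qquad
\kappa=\frac{3W_2}{3W_0+(1+2r^2)W_1}.
\]
Evidently $|\alpha|\le1$. We require $\kappa\neq0$. In a mass window,
$|\kappa|$ and $1-r$ are taken to be bounded away from zero.

For $\pi\pi^0$ in the isospin limit take $\vec a$ along a pion momentum. Then
$W_0=0$ and $W_2=W_1$. For the three pion current of spin one used in
\cite{K93} take the normal to the Dalitz plane. Then $W_0=0$ and $W_2=-W_1/2$.
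In both cases the form factors cancel. A suitable $\vec a$ exists for every
mode with $W_1\ne0$, since the major axis of the polarisation ellipse of
$\vec J$ gives $W_2\ge W_1/4$.

\medskip\noindent
{\em Decays with one visible particle}\\
Let $q$ be the momentum of the $e$, $\mu$, $\pi$ or $K$, and $(E,\vec q^{\,*})$
its components in the $\tau$ rest frame. The distribution is
\[
dN=n(E)\,dE\,\frac{d\Omega}{4\pi}\,
\big[1+h(E)\,\vec s\cdot\vec q^{\,*}/q^*\big],\qquad q^*=|\vec q^{\,*}| .
\]
For a meson $E=E_0$ is fixed and $h=1$. For a lepton with maximal energy $E_0$
put $y=E/E_0$ and $y_0=m_\ell/E_0$. With a common normalisation one has
\cite{Michel}
\[
n\propto\sqrt{y^2-y_0^2}\,(3y-2y^2-y_0^2),\qquad
nh\propto-(y^2-y_0^2)\Big(2y-2+\sqrt{1-y_0^2}\Big).
\]
Thus $n$ and $h$ are smooth at the endpoint, with $n(E_0)>0$ and $h(E_0)=-1$.

Let $\vartheta$ be the angle between $\vec q^{\,*}$ and $n_\pl(u)$, and put
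$\zeta=E+q^*\cos\vartheta$. Then $\xi\cdot q=\zeta\,\xi\cdot u$. Writing
$\{\cdots\}_j$ for the unpolarised average with an extra factor $\zeta^j$, one
finds
\begin{equation}\label{one}
\ov{(\xi\cdot q)^j}=(\xi\cdot u)^j(f_j+g_js_\pl),\qquad
f_j=\{1\}_j,\quad g_j=\{h\cos\vartheta\}_j .
\end{equation}
In particular
\begin{equation}\label{lin}
\ov{q^\mu}=f_1u^\mu+g_1s^\mu,\qquad g_1=\tfrac13\{hq^*\}_0 .
\end{equation}
The coefficient $g_1$ does not vanish. It is $q^*/3$ for a meson and $-m/20$
for a massless lepton. For a massive lepton it is a negative multiple of
$\int_{y_0}^1(y^2-y_0^2)^{3/2}(2y-2+\sqrt{1-y_0^2})\,dy$. The mean of $y$ under
the first factor is at least $4/5$, and $\sqrt{1-y_0^2}>2/5$, so this integral
is positive.

We also need the behaviour for large $j$. The maximum $\zeta_0=E_0+q_0^*$ of
$\zeta$ is reached only at $E=E_0$, $\vartheta=0$. By Laplace's method,
$E_0-E$ and $1-\cos\vartheta$ are to leading order independent and
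exponentially distributed, the latter with mean $\zeta_0/(jq_0^*)$. (For a
meson only the second variable is present.) An additional factor
$\sin^2\vartheta$ doubles the mean of $1-\cos\vartheta$ and leaves that of
$E_0-E$ unchanged to this order. For a component $q_i^*$ orthogonal to $n_\pl$
it follows that
\begin{equation}\label{lap}
\frac{g_j}{f_j}\to h(E_0),\qquad
\frac{g_j}{f_j}-\frac{\{q_i^{*2}h\cos\vartheta\}_j}{\{q_i^{*2}\}_j}
=\frac{h(E_0)\,\zeta_0}{j\,q_0^*}+O(j^{-2}).
\end{equation}
For the same reason $\{hq_i^{*2}/q^*\}_j\neq0$ for large $j$.

\section{Tau momentum and spin from meson momenta}

The components $a_\pl$ and $a_\perp$ of $\vec a$ along $n_\pl(v)$ and
$n_\perp(v)$ depend only on the meson momenta and on the chosen $\xi$ and
$\epsilon$. The same is true for
\begin{equation}\label{w}
w_\pl=\frac{15}{4\kappa}\,(3a_\pl^2-1),\qquad
w_\perp=\frac{15}{2\kappa}\,a_\pl a_\perp .
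\end{equation}
We shall show that for $n=0,1,2,\dots$ and every $Q^2$
\begin{equation}\label{main}
\begin{aligned}
\ov{(\xi\cdot Q)^n\,(D_n-\alpha B_nw_\pl)/\Delta_n}&=(\xi\cdot p)^n,\\
\ov{(\xi\cdot Q)^n\,(A_nw_\pl-C_n)/\Delta_n}&=(\xi\cdot p)^n\,s_\pl,\\
\ov{(\xi\cdot Q)^n\,w_\perp/T_n}&=(\xi\cdot p)^n\,s_\perp .
\end{aligned}
\end{equation}
The coefficients are elementary functions of $r$ and $\alpha$, given below,
and $\Delta_n$ and $T_n$ are strictly positive. The distributions behind
(\ref{main}) are analogous to the collinear $\tau$ decay functions of
\cite{BHM} and to the two-hadron fragmentation functions which analyse
transverse quark spin \cite{CHL}. In light-cone variables they hold exactly
for any $\tau$ momentum.

\medskip\noindent
{\em The weights}\\
Let $\theta,\phi$ be the polar angles of $\vec e$ with respect to $n_\pl(u)$
and $n_\perp(u)$, and let $\vec e_\theta,\vec e_\phi$ be the associated unit
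vectors. The momentum fraction
\[
x=\frac{\xi\cdot Q}{\xi\cdot p}=\tfrac12\big[1+r^2+(1-r^2)\cos\theta\big]
\]
covers the interval $[r^2,1]$ uniformly in phase space. Boosting (\ref{axes})
into the hadronic rest frame gives
\[
\vec n_\pl(v)=\cos\psi\,\vec e-\sin\psi\,\vec e_\theta,\qquad
\vec n_\perp(v)=\cos\phi\,(\sin\psi\,\vec e+\cos\psi\,\vec e_\theta)
-\sin\phi\,\vec e_\phi ,
\]
where
\begin{equation}\label{psi}
\sin\psi=\frac{r\sin\theta}{x},\qquad
\cos\psi=\frac{x(1+r^2)-2r^2}{x(1-r^2)} .
\end{equation}
These are the light-cone versions of the angles $\theta$ and $\psi$ of
\cite{KW,K93}. They are integration variables here and need not be measured.

For a symmetric traceless matrix $t$, the integral of
$(15/2\kappa)\,a^it^{ij}a^j$ over $\vec a$ in (\ref{dN}) equals $t^{ij}L^{ij}$.
With $P_2$ the Legendre polynomial, (\ref{L}) therefore gives
\begin{align*}
w_\pl&\to[1-r^2+(1+r^2)s_e]\,P_2(\cos\psi)-3r\sin\psi\cos\psi\,s_\theta,\\
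w_\perp&\to[1-r^2+(1+r^2)s_e]\sin\psi\cos\psi\cos\phi\\
&\qquad+r\,(\cos2\psi\cos\phi\,s_\theta-\cos\psi\sin\phi\,s_\phi).
\end{align*}
The average over $\phi$ replaces $s_e$ and $s_\theta$ by $s_\pl\cos\theta$ and
$-s_\pl\sin\theta$. It replaces $s_e\cos\phi$, $s_\theta\cos\phi$ and
$s_\phi\sin\phi$ by $\frac12s_\perp\sin\theta$, $\frac12s_\perp\cos\theta$ and
$-\frac12s_\perp$. Eq.\ (\ref{psi}) implies
\begin{gather*}
2x\cos\psi-(1+r^2)\cos\theta=1-r^2,\\
(1+r^2)x\cos\psi-2r^2\cos\theta=x(1-r^2),\\
\cos\theta+\cos\psi=-\frac{2x\Phi'}{1-r^2},\qquad
x\sin^2\psi=\frac{4r^2\Phi}{(1-r^2)^2},
\end{gather*}
with $\Phi(x)=(1-x)(x-r^2)/x$. At fixed $x$ one is left with
\begin{align*}
1&\to1+\alpha s_\pl\cos\theta,\\
w_\pl&\to(1-r^2)P_2(\cos\psi)
+s_\pl\big[(1+r^2)\cos\theta+\tfrac32(1-r^2)\sin^2\psi\big],\\
w_\perp&\to s_\perp\,\frac{r}{1-r^2}\,(2\Phi-x\Phi').
\end{align*}
Put $[F]_n=(1-r^2)^{-1}\int_{r^2}^1x^nF\,dx$ and
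\begin{gather*}
A_n=[1]_n,\qquad B_n=[\cos\theta]_n,\qquad G_n=[\sin^2\psi]_n,\\
C_n=(1-r^2)(A_n-\tfrac32G_n),\qquad
D_n=(1+r^2)B_n+\tfrac32(1-r^2)G_n .
\end{gather*}
The decay averages of $x^n$, $x^nw_\pl$ and $x^nw_\perp$ are then
$A_n+\alpha B_ns_\pl$, $C_n+D_ns_\pl$ and $T_ns_\perp$. The function $\Phi$ is
positive inside the interval and vanishes at both ends, so a partial
integration gives
\[
T_n=\frac{r\,(n+3)}{1-r^2}\,[\Phi]_n>0 .
\]
The determinant of the first two relations is
\begin{align*}
\Delta_n&=A_nD_n-\alpha B_nC_n\\
&=A_nB_n\big[1+r^2-\alpha(1-r^2)\big]+\tfrac32(1-r^2)\,G_n\,(A_n+\alpha B_n).
\end{align*}
Since $x^n$ does not decrease with $\cos\theta$, one has $0\le B_n<A_n$.
Together with $|\alpha|\le1$ this shows $\Delta_n>0$, and (\ref{main}) follows.
The weights are bounded because $\xi\cdot Q\le\xi\cdot p$.

\medskip\noindent
{\em Completeness}\\
Let $\cal S$ be the linear span of the right hand sides of (\ref{main}) for all
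$n$, $\xi$ and $\epsilon$. We show that $\cal S$ contains $Y(u)$ and
$Y(u)s^\mu$ for every polynomial $Y$.

Two standard facts on harmonic polynomials are used \cite{Helgason}. The
powers $(\xi\cdot u)^j$ span the homogeneous polynomials of degree $j$ which
solve the wave equation in $u$. Every polynomial is a sum of such solutions
multiplied by powers of $u^2$. Since $u^2=1$, the first line of (\ref{main})
yields all $Y(u)$. The second line yields all derivatives $s\cdot\partial Y$,
because $j(\xi\cdot u)^js_\pl=s\cdot\partial(\xi\cdot u)^j$ and $s\cdot u=0$.
In particular $s^\mu$ and $(\xi\cdot u)^j(\xi\cdot s)$ belong to $\cal S$.

For $j\ge1$, eq.\ (\ref{spin}) gives
\[
s\cdot\partial\big[(\xi\cdot u)^j(\epsilon\cdot u)\big]-j(\xi\cdot u)^js_\perp
=(j+1)(\xi\cdot u)^j(\epsilon\cdot s),
\]
so that $(\xi\cdot u)^j(\epsilon\cdot s)$ is in $\cal S$. One component of $s$
is still missing. Complete $\xi$ to a basis $\xi,\bar\xi,\epsilon_1,\epsilon_2$
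with $g^{\mu\nu}=\xi^\mu\bar\xi^\nu+\bar\xi^\mu\xi^\nu
-\sum_i\epsilon_i^\mu\epsilon_i^\nu$. The pair
$\xi+t\epsilon_i+t^2\bar\xi/2$, $\epsilon_i+t\bar\xi$ is an admissible choice
of $\xi,\epsilon$ for every $t$. Insert it into
$(\xi\cdot u)^j(\epsilon\cdot s)$. The result is a polynomial in $t$ with
values in $\cal S$, so its coefficients lie in $\cal S$. The term linear in
$t$, summed over $i$, is
\[
(j+2)(\xi\cdot u)^j(\bar\xi\cdot s)
+j(\xi\cdot u)^{j-1}(\bar\xi\cdot u)(\xi\cdot s),
\]
where $u\cdot s=0$ was used. Subtracting
$s\cdot\partial[(\xi\cdot u)^j(\bar\xi\cdot u)]$ leaves
$(j+1)(\xi\cdot u)^j(\bar\xi\cdot s)$. Hence $(\xi\cdot u)^js^\mu$ is in
$\cal S$ for all $\mu$, as required.

For every polynomial $F(p,s)$ of first degree in $s$ we thus have a weight
$W[F]$ with $\ov{W[F]}=F$. By (\ref{fact}), products of these weights give all
joint moments of several $\tau$'s. The momenta range over a compact set, so the
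moments determine the production state by the Weierstrass theorem. This
proves {\bf A}.

\medskip\noindent
{\em Sensitivity}\\
For $n=0$ the estimators of $s_\pl$ and $s_\perp$ are $(w_\pl-C_0)/D_0$ and
$w_\perp/T_0$, with
\[
G_0=\frac{4r^2\,[-(1+r^2)\ln r^2-2(1-r^2)]}{(1-r^2)^3},\qquad
T_0=\frac{3r\,[1-r^4+2r^2\ln r^2]}{2(1-r^2)^2}.
\]
For unpolarised $\tau$'s, $\vec a$ is distributed as $1+bP_2(a_\pl)$ with
$b=2\kappa C_0/3$. The variances of $P_2(a_\pl)$ and $a_\pl a_\perp$ are then
$1/5+2b/35-b^2/25$ and $1/15+b/105$. For $\pi\pi^0$ at the $\rho$ mass,
$r^2=0.19$, one has $C_0=0.191$, $D_0=0.619$ and $T_0=0.332$. The errors for
$N$ events are $1/(0.39\sqrt N)$ for $s_\pl$ and $1/(0.37\sqrt N)$ for
$s_\perp$, for any $\tau$ spectrum. A known $\tau$ rest frame would give
$1/\sqrt3=0.58$ in place of these two numbers \cite{K95}. The variances of the
higher moments are finite, but their growth with $n$ has not been studied.

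\section{Tau pairs with single particle decays}

{\em One multi-meson decay}\\
Let the unprimed $\tau$ decay into one visible particle and the primed one
into several mesons. Suppose first that $K=p+p'$ is known. Then
$\langle F\rangle={\rm E}[W[F]]$ for every polynomial $F(p',s')$, and
(\ref{lin}) gives
\begin{equation}\label{mixed}
\langle s^\mu F\rangle=\frac1{g_1}\,
{\rm E}\Big[q^\mu\,W[F]-\frac{f_1}{m}\,W\big[(K-p')^\mu F\big]\Big].
\end{equation}
These are all moments of the production state. Only $f_1$ and $g_1\neq0$ enter,
so any other mode with nonzero $g_1$ could be used as well.

Now let only the part $K_T$ transverse to the beam be known. It vanishes for
collinear initial state radiation. At a hadron collider it is obtained from the
visible and the missing transverse momentum. Multiply $W[F]$ by arbitrary
polynomials in $q$ and $K_T$. The averages determine the joint distribution of
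$q$, $K_T$ and $p'$, together with its dependence on $s'$. Any bounded function
of $q$, $p'$ and $\vec u_T=(\vec K_T-\vec p^{\,\prime}_T)/m$, multiplied by $1$
or by a component of $s'$, thus has a known average.

Choose $\xi$ along the beam and $\epsilon_1,\epsilon_2$ transverse to it, with
$\epsilon_2$ orthogonal to $\vec u_T$. Let $s_i$ and $q_i^*$ be the rest frame
components along the corresponding axes $n_\perp(u)$. By (\ref{axes}) the
transverse momentum in the laboratory is $q_{T,i}=\zeta u_{T,i}+q_i^*$. In
addition to (\ref{one}) one therefore has
\begin{align}
\ov{(\xi\cdot q)^j\,q_{T,2}^2}&=(\xi\cdot u)^j
\big(\{q_2^{*2}\}_j+\{q_2^{*2}h\cos\vartheta\}_j\,s_\pl\big),\label{two}\\
\ov{(\xi\cdot q)^j\,q_{T,i}}&=(\xi\cdot u)^j
\big(u_{T,i}(f_{j+1}+g_{j+1}s_\pl)+\{hq_i^{*2}/q^*\}_j\,s_i\big).\label{three}
\end{align}
According to (\ref{lap}), eqs.\ (\ref{one}) and (\ref{two}) can be solved for
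$(\xi\cdot u)^j$ and $(\xi\cdot u)^js_\pl$ for all sufficiently large $j$.
Eq.\ (\ref{three}) then gives $(\xi\cdot u)^js_i$. These moments are obtained
jointly with arbitrary functions of $\vec u_T$, $p'$ and $s'$.

The variable $\xi\cdot u$ lies in a compact interval of positive numbers. On
such an interval the powers above any fixed degree span a dense set of
continuous functions. Since $\xi\cdot u$ and $\vec u_T$ fix $u$, the
production state is determined. This proves {\bf B}.

\medskip\noindent
{\em Two single particle decays}\\
In the rest frame of the pair write $u=(\cosh\chi,\vec k\sinh\chi)$ and
$u'=(\cosh\chi,-\vec k\sinh\chi)$, with fixed $\chi>0$. Split each rest frame
spin into $s_k=\vec s\cdot\vec k$ and a part $\vec s_T$ tangent to the sphere
of directions $\vec k$. Let $C^{ab}$ be the correlation of $s_T^a$ and
$s_T^{\prime b}$, weighted with the production rate. We show that two
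production states give the same distribution of $q$ and $q'$ if and only if
they differ by
\begin{equation}\label{null}
\delta C^{ab}=c\,\varepsilon^{ab}\,d\Omega_k
\end{equation}
with a constant $c$. Here $\varepsilon^{ab}$ is the antisymmetric unit tensor
of the tangent plane.

By linearity, (\ref{one}) extends to every homogeneous polynomial $Y$ of degree
$j\ge1$ which solves the wave equation:
\begin{equation}\label{grad}
\ov{Y(q)}=f_j\,Y(u)+\frac{g_j}{j}\,s\cdot\partial Y(u).
\end{equation}
The transverse spin enters only through a gradient on the sphere. The
contribution of (\ref{null}) to any moment of $q$ and $q'$ is thus a sum of
integrals $\int d\Omega_k\,\vec k\cdot(\nabla F\times\nabla F')$, and these
vanish. Hence (\ref{null}) is invisible. It is a real ambiguity, since for
small $c$ it can be added to the isotropic unpolarised state without violating
positivity.

For the converse, let $\langle\cdots\rangle_\delta$ refer to the difference of
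two states with the same visible distribution. We first show that
\begin{equation}\label{FF}
\langle{\cal F}{\cal F}'\rangle_\delta=0\quad\mbox{for}\quad
{\cal F}=F_0(\vec k)+F_1(\vec k)\,s_k+\vec s_T\cdot\nabla F_2(\vec k)
\end{equation}
with arbitrary smooth $F_0,F_1,F_2$, and with ${\cal F}'$ of the same form in
$s'$.

A basis of the polynomials in (\ref{grad}) is
$Y(u)=R_{jl}(\chi)Y_{l\mu}(\vec k)$ with $l\le j$. With $\omega=j+1$, the
Gegenbauer functions $R_{jl}=U_l/\sinh\chi$ are generated by
\[
U_0=\sinh\omega\chi,\qquad U_l=(\partial_\chi-l\coth\chi)\,U_{l-1}.
\]
Up to exponentially small terms, $2e^{-\omega\chi}U_l$ is a polynomial in
$\omega$ and $\coth\chi$ which starts with
$\omega^l-\frac12l(l+1)\omega^{l-1}\coth\chi$. For large $j$ it follows that
\begin{equation}\label{rho}
\rho_{jl}\equiv\frac{\partial_\chi R_{jl}}{R_{jl}}
=\omega-\coth\chi+\frac{l(l+1)}{2\omega\sinh^2\chi}+O(\omega^{-2}),
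\end{equation}
and $g_j\neq0$ by (\ref{lap}). The right hand side of (\ref{grad}) is then a
nonzero multiple of a function $\cal F$ with
\[
(F_0,F_1,F_2)=\big(jf_j/g_j,\;\rho_{jl},\;1/\sinh\chi\big)\,Y_{l\mu}.
\]
Fix $l$ and let $j$ run through all large integers. If these coefficient
vectors fail to span three dimensions, they obey a linear relation. As
$\rho_{jl}$ is not constant, it has the form
$jf_j/g_j=\beta\rho_{jl}+\gamma$. Here $\beta\ne0$, since $|jf_j/g_j|\ge j$.
Such a relation cannot hold for two values of $l$. The terms of order $\omega$
and $1$ in (\ref{rho}) would force the same $\beta$ and $\gamma$, and the
terms of order $1/\omega$ would then disagree.

There is thus at most one exceptional degree $l_0$ for the first $\tau$, and
one degree $l_0'$ for the second. Harmonic expansions of smooth functions
converge uniformly together with their derivatives. Eq.\ (\ref{FF}) therefore
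holds whenever the $F_i$ have no component of degree $l_0$ and the $F_i'$ have
none of degree $l_0'$.

This restriction can be removed. By a partition of unity we may assume that
the $F_i$ vanish outside one small cap of the sphere and the $F_i'$ outside
another. Choose two further caps which are disjoint from these and from each
other. The harmonics of degree $l_0$ are linearly independent on any cap. We
can therefore add to each $F_i$ a smooth function, supported in the first new
cap, which cancels its component of degree $l_0$. The same is done for the
$F_i'$ in the second new cap. Both factors depend on the same $\vec k$, so the
product ${\cal F}{\cal F}'$ is unchanged. This establishes (\ref{FF}).

The terms $F_0$ and $F_1$ on both sides show that the two states have the same
rate, longitudinal polarisations and longitudinal correlation. Every tangent
vector field can be written as $\sum_iV_i\nabla k_i$. Combining $F_0$ or $F_1$
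on one side with $F_2$ on the other therefore shows that the transverse
polarisations and the mixed correlations agree too. There remains
\[
I(F,G)\equiv\int\delta C^{ab}\,\nabla_aF\,\nabla_bG=0
\]
for all smooth $F$ and $G$. The identity
\[
I(FG,G)-\tfrac12I(F,G^2)=\int F\,\delta C^{ab}\,\nabla_aG\,\nabla_bG
\]
implies that the symmetric part of $\delta C^{ab}$ vanishes. Hence
$\delta C^{ab}=\varepsilon^{ab}d\sigma$ with a signed measure $\sigma$. The
choice $G=k_i$ gives $\int d\sigma\,(\vec k\times\nabla F)_i=0$ for all $F$. So
$\sigma$ is invariant under rotations and is a multiple of $d\Omega_k$. This is
(\ref{null}).

\section{The missing correlation from impact parameters}

The deformation (\ref{null}) changes the integrated CP-odd correlation
\[
X=\langle\vec k\cdot(\vec s\times\vec s^{\,\prime})\rangle
\]
by $8\pi c$. A measurement of this single number therefore completes the
production state. It is supplied by the vector $\vec d_{min}$ of closest
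approach between the two tracks, which was introduced for hadronic decays in
\cite{K93,kimp}. Related impact parameter observables are used in searches for
CP violation in Higgs decays \cite{BB}. Here no event has to be reconstructed,
and leptonic decays can be included.

Let the pair be at rest in the laboratory, and let $\vec d_{min}$ point from
the unprimed to the primed track. Define
\[
{\cal D}=\vec d_{min}\cdot(\vec q\times\vec q^{\,\prime}).
\]
The vector between the two decay points is $-(L+L')\vec k$, where $L$ and $L'$
are the decay lengths. It differs from $\vec d_{min}$ only by multiples of
$\vec q$ and $\vec q^{\,\prime}$. Hence
\[
{\cal D}=-(L+L')\;\vec k\cdot(\vec q\times\vec q^{\,\prime}),
\]
wherever the pair was produced. The decay lengths are independent of each
other and of the momenta. They are exponentially distributed with mean
$\lambda=t_\tau\sinh\chi$, where $t_\tau$ is the lifetime. Only the momentum
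components transverse to $\vec k$ contribute, and by (\ref{lin}) their decay
averages are $g_1\vec s_T$ and $g_1'\vec s_T^{\,\prime}$. The sign for the
$\tau^+$ is included in $g_1'$. It follows that
\begin{equation}\label{X}
X=-\frac{{\rm E}[{\cal D}]}{2\lambda\,g_1g_1'} .
\end{equation}
This proves the second part of {\bf C}. Eq.\ (\ref{X}) is linear in the
distance. It stays unbiased for any error on $\vec d_{min}$ whose mean vanishes
at given momenta, so the shape of the vertex resolution is not needed.

The same observable serves at an asymmetric collider. Let $n$ be the
four-velocity of the laboratory and $\Gamma$ its boost factor relative to the
pair. Up to a conventional sign, ${\rm E}[{\cal D}]$ is then
\[
t_\tau\,\big\langle\varepsilon_{\mu\nu\rho\sigma}\,n^\mu(u'-u)^\nu
(f_1u+g_1s)^\rho(f_1'u'+g_1's')^\sigma\big\rangle .
\]
In the pair rest frame only the time component of $n$ contributes to the change
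caused by (\ref{null}). This change is $\Gamma$ times its previous value, and
$c$ is again determined.

For the pair at rest and exact tracks the statistical error of (\ref{X})
follows in closed form. The mean of $(L+L')^2$ is $6\lambda^2$. The square of
the triple product is even in each rest frame momentum. Its mean is therefore
$\frac29\{q^{*2}\}_0\{q^{\prime*2}\}_0$ for any spin state. For $N$ events
\[
N\,{\rm Var}(X)=\frac13\,\frac{\{q^{*2}\}_0}{g_1^2}\,
\frac{\{q^{\prime*2}\}_0}{g_1^{\prime2}}-X^2 .
\]
The ratio $\{q^{*2}\}_0/g_1^2$ equals $9$ for a meson and $160/3$ for a
massless lepton. The error is thus at most $5.2/\sqrt N$, $12.7/\sqrt N$ and
$31/\sqrt N$ for two mesons, for a meson and a lepton, and for two leptons,
independently of the beam energy. For comparison, the corresponding moment for
two pions with a known $\tau$ direction has an error of $4.2/\sqrt N$ at $X=0$.

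\end{document}
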